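\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssq}{\subseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}

\title{On generic points and polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Dowker and Lederer, sharpened by Katznelson and Weiss, says that a homeomorphism with a unique minimal set and only generic points has either one or uncountably many ergodic measures.

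We prove this dichotomy for all compactly generated groups of polynomial growth and along all F\o lner sequences. We then show that it characterizes polynomial growth among connected amenable Lie groups and, once subgroups of finite index are taken into account, among finitely generated elementary amenable groups. A countable nilpotent group satisfies it if and only if it is finitely generated. Where the dichotomy fails in these classes, there is an action with one fixed point in which all other orbits equidistribute to the same fully supported measure. The positive result rests on a half-space theorem, which we prove in the asymptotic cone of the acting group.
\end{abstract}

\maketitle

\section{Introduction}

The ergodic theorem assigns statistics to almost every orbit of a dynamical system. Requiring statistics for \emph{every} orbit is a much stronger condition, and it constrains the invariant measures. Let $G$ be a locally compact amenable group with left Haar measure $\theta$ which acts continuously on a compact metric space $X$, and let $\mc F=(F_n)$ be a left F\o lner sequence in $G$. A point $x$ is \emph{generic along $\mc F$} if the empirical measures
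\[
 S_n^*\delta_x=\frac1{\theta(F_n)}\int_{F_n}\delta_{gx}\,d\theta(g)
\]
converge in the weak*-topology. If the limit is $\mu$, we call $x$ \emph{$\mu$-generic}. The basic structural result in this area concerns $G=\Z$ and $F_n=\{0,\dots,n-1\}$.

\begin{thm}[\cite{DL,KW}]\label{thm:classical}
If a homeomorphism has a unique minimal set and all its points are generic, then it has either one or uncountably many ergodic measures.
\end{thm}

Dowker and Lederer obtained infinitely many measures in the second case. Katznelson and Weiss obtained uncountably many, and showed that this case occurs.

Fuhrmann, Gr\"oger and Hauser \cite{FGH} take Theorem~\ref{thm:classical} as their point of departure. They study amenable group actions for which the limit measure depends continuously on $x$. For abelian groups, this extra assumption makes all orbit closures uniquely ergodic \cite{DW,CKLP,XZ}, and they show that it does not for the Lamplighter group. Theorem~\ref{thm:classical} itself assumes no continuity. We know of no version of it beyond one-parameter dynamics, not even for $\Z^2$ and averages over squares.

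The present work shows that the scope of Theorem~\ref{thm:classical} is governed by the growth of the acting group.

\begin{thm}\label{thm:main}
Let $G$ be a compactly generated locally compact group of polynomial growth, and let $\mc F$ be any F\o lner sequence in $G$. Suppose all points of $(X,G)$ are generic along $\mc F$. Then every ergodic measure whose support is not minimal is a limit of ergodic measures with strictly smaller supports.

Moreover, if there are exactly $\ell<\infty$ minimal sets, then the number of ergodic measures is $\ell$ or $2^{\aleph_0}$.
\end{thm}

This covers $\Z^d$, $\R^d$, all finitely generated virtually nilpotent groups and all connected nilpotent Lie groups. The F\o lner sequence need not be tempered, nested or two-sided.

To state the converse, call $(X,G)$ \emph{exceptional} if there are a fixed point $\infty\in X$, an invariant measure $\mu\neq\delta_\infty$ of full support, and a F\o lner sequence along which every $x\neq\infty$ is $\mu$-generic. Such a system violates the dichotomy in the simplest possible way. All points are generic, $\{\infty\}$ is the only minimal set, and $\mu$ and $\delta_\infty$ are the only ergodic measures. The model case is the $ax+b$ group acting on the one-point compactification of $\mathrm{SL}_2(\R)/\mathrm{SL}_2(\Z)$.

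\begin{thm}\label{thm:converse}
The following groups have an exceptional system.
\begin{enumerate}
\item[(a)] Some subgroup of finite index in any finitely generated elementary amenable group which is not virtually nilpotent.
\item[(b)] Every connected amenable Lie group which is not of polynomial growth.
\item[(c)] Every countable nilpotent group which is not finitely generated.
\end{enumerate}
\end{thm}

Say that $G$ has the \emph{Dowker--Lederer property} if Theorem~\ref{thm:classical} holds for all actions of $G$ along all F\o lner sequences. Together, the two theorems give the following classification.

\begin{cor}
A finitely generated elementary amenable group is virtually nilpotent if and only if all its subgroups of finite index have the Dowker--Lederer property. A connected amenable Lie group has this property if and only if it has polynomial growth. A countable nilpotent group has it if and only if it is finitely generated.
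\end{cor}

In particular, and in contrast to the rigidity which comes from continuity, the dichotomy fails for abelian groups such as $\mathbb Q$ and $\bigoplus_\N\Z/2\Z$. Our last result shows that subexponential growth is not enough in Theorem~\ref{thm:main}, and that subgroups of finite index cannot be avoided in Theorem~\ref{thm:converse}~(a).

\begin{thm}\label{thm:examples}
\begin{enumerate}
\item[(a)] There is a finitely generated group of intermediate growth with an exceptional system.
\item[(b)] There is a polycyclic group which satisfies the conclusions of Theorem~\ref{thm:main}, although a subgroup of index two has an exceptional system.
\end{enumerate}
\end{thm}

We do not know whether the word ``elementary'' can be dropped from Theorem~\ref{thm:converse}~(a).

Let us indicate the methods and their sources. For $G=\Z$, one can work with points which visit a given open set for the last time. We replace these by points which avoid the open set along a half-space. For $\Z^d$, this idea belongs to the expansive subdynamics of Boyle and Lind \cite{BL}, and a convex hull condition on the normals of such half-spaces appears in work of Donoso, Maass and Petite \cite{DMP}. Bitar, Donoso and Petite \cite{BDP} treat Heisenberg groups through the horoballs of the Kor\'anyi metric. Our Theorem~\ref{thm:halfspace} needs no knowledge of horoballs. It applies Bony's flow-invariance argument \cite{Bony} in the asymptotic cone. We combine it with a Baire category argument of a kind which is classical in this subject \cite{Oxtoby,KW}.

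Our exceptional systems for countable groups are subshifts. They are built from finite sets which suitable averages leave uniformly, a combinatorial relative of the Margulis functions of \cite{EM}. To find these sets, we use the Bieri--Neumann--Strebel invariant \cite{BNS} and a theorem of Groves \cite{Groves,Breuillard}.

\section{Preliminaries}

A \emph{system} $(X,G)$ is a jointly continuous left action of $G$ on a compact metrizable space $X$. Measures on $X$ are Borel probability measures, and $W$ denotes a metric for their weak*-topology. The ergodic measures are the extreme points of the set of invariant measures, and they form a $G_\delta$-set \cite{Phelps}. If $\mu$ is ergodic with full support, then $\mu(GU)=1$ for each non-empty open $U\ssq X$.

\medskip\noindent\textbf{Standing assumptions.}
All acting groups are $\sigma$-compact, locally compact and amenable. Countable groups are discrete. F\o lner sequences and Haar measures are left ones.

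\subsection{F\o lner sequences}

A sequence $(F_n)$ of compact sets of positive measure is \emph{F\o lner} if $\theta(KF_n)/\theta(F_n)\to1$ for each compact $K\ni e$. We use three standard facts, see \cite[Appendix~A]{FGH}.
\begin{itemize}
\item Accumulation points of $(S_n^*\delta_x)$ are invariant.
\item If $\mu$ is ergodic, then $\mu$-almost every point is $\mu$-generic along a suitable subsequence of $\mc F$.
\item In a uniquely ergodic system, $S_n^*\delta_x$ converges uniformly in $x$.
\end{itemize}
The second fact shows that $\delta_\infty$ and $\mu$ are indeed the only ergodic measures of an exceptional system.

Call a Borel set $A\ssq G$ \emph{negligible} if $\theta(A\cap F_n)/\theta(F_n)\to0$ along every F\o lner sequence.

\begin{lem}\label{lem:negligible}
Let $G$ act continuously on $\R^d$, let $\Pi$ be a hyperplane and let $\Omega$ be compact. Suppose that for each $M$ there are $g_1,\dots,g_M\in G$ such that no set $h\Pi$, $h\in G$, meets more than $d$ of the sets $g_j^{-1}\Omega$. Then $A=\{h\colon h\Pi\cap\Omega\neq\emptyset\}$ is negligible.
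\end{lem}
\begin{proof}
We have $\sum_j\mathbf 1_A(g_jh)\leq d$ for all $h$. Averaging over $F_n$ gives $\limsup_n\theta(A\cap F_n)/\theta(F_n)\leq d/M$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $\phi\colon G\to Q$ be a continuous surjective homomorphism of second countable groups. An exceptional system for $Q$ is also exceptional for $G$.
\end{lem}
\begin{proof}
Let $N=\ker\phi$. Take a Borel section $s\colon Q\to G$ which maps compact sets to relatively compact sets \cite{Mackey}. Under $(q,y)\mapsto s(q)y$, the measure $\theta$ corresponds to $\theta_Q\times\theta_N$.

Given a compact $K\ni e$ and $\eps>0$, take a late member $F'$ of the F\o lner sequence in $Q$ with $\theta_Q(\phi(K)F')\leq(1+\eps)\theta_Q(F')$. The elements $s(\phi(g)q)^{-1}gs(q)$ with $g\in K$ and $q\in F'$ lie in a compact set $C\ssq N$. Since $N$ is amenable, there is a compact $\Psi\ssq N$ with $0<\theta_N(C\Psi)\leq(1+\eps)\theta_N(\Psi)$ and $\theta_N(\Psi)>0$. Put $F=s(F')\Psi$. Then $KF$ lies in the set $s(\phi(K)F')C\Psi$, whose measure is at most $(1+\eps)^2\theta(F)$. Further, $\phi$ sends the normalized Haar measure on $F$ to that on $F'$.

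Replace $F$ by a compact subset of measure at least $(1-\eps)\theta(F)$. This changes empirical measures by at most $\eps$ in total variation. Now let $K$ exhaust $G$ and let $\eps\to0$.
\end{proof}

\subsection{Groups of polynomial growth}\label{sec:cone}

Let $G$ be non-compact, compactly generated and of polynomial growth. By a theorem of Losert \cite{Losert}, there is a proper continuous homomorphism $G\to L\rtimes K$ with cocompact image. Here $(L,*)$ is a simply connected nilpotent Lie group and $K$ is a compact group of automorphisms of $L$. We may assume that the induced homomorphism $\kappa\colon G\to K$ has dense image.

Identify $L$ with its Lie algebra, so that the neutral element is $0$, and fix a $K$-invariant inner product. The group $G$ acts properly and cocompactly on $L$. With $p(g)=g^{-1}\cdot0$, we have
\begin{equation}\label{eq:p}
 g^{-1}\cdot y=p(g)*\kappa(g)^{-1}y,\qquad p(hg)=g^{-1}\cdot p(h).
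\end{equation}
Let $V_j$ be the orthogonal complement of the $(j+1)$-th term of the lower central series in the $j$-th. Put $V=V_1$ and $d=\dim V\geq1$, and let $\pi\colon L\to V$ be the orthogonal projection. Then $G$ acts cocompactly by isometries on $V\cong L/[L,L]$, and $v=\pi\circ p$ satisfies
\begin{equation}\label{eq:v}
 v(g)=g^{-1}\cdot 0,\qquad v(hg)=v(g)+\kappa(g)^{-1}v(h).
\end{equation}

Let $\Delta_R$ be the linear map which multiplies $V_j$ by $R^j$. It commutes with $K$. By the Baker--Campbell--Hausdorff formula,
\[
 y*_Ry'=\Delta_R^{-1}(\Delta_Ry*\Delta_Ry')
\]
is a polynomial in $y$, $y'$ and $1/R$. Its limit $*_\infty$ is the group law of the associated graded group, the asymptotic cone of $G$. The maps $\Delta_R$ are automorphisms of $(L,*_\infty)$, and $V$ generates its Lie algebra.

For $u\in V$, put $Y_u(y)=\frac{d}{dt}\big|_{t=0}\,y*_\infty tu$. Since $y*_R0=y$ and $\Delta_R^{-1}w=R^{-1}\pi w+O(R^{-2})$, we have
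\begin{equation}\label{eq:expansion}
 y*_R\Delta_R^{-1}w=y+R^{-1}Y_{\pi w}(y)+O(R^{-2}),
\end{equation}
uniformly for $y$ and $w$ in compact sets.

\section{Generic points and half-spaces}

\subsection{A covering property}

We first isolate the property of the acting group on which Theorem~\ref{thm:main} depends. A non-empty open set $U\ssq X$ is \emph{avoidable} if some orbit is disjoint from $\overline U$.

\begin{definition}\label{def:covering}
The group $G$ has the \emph{covering property} if there are $m\geq2$ and a finite set $T\ssq G$ as follows. Whenever $(X,G)$ has an ergodic measure of full support and $U$ is avoidable, there are $x_1,\dots,x_m\in T\overline U$ such that
\begin{equation}\label{eq:bad}
 \{h\in G\colon Ehx_i\cap U\neq\emptyset\text{ for all }i=1,\dots,m\}
\end{equation}
is negligible for each finite $E\ssq G$.
\end{definition}

\begin{prop}\label{prop:baire}
Let $\mu$ be an ergodic measure of $(X,G)$, and suppose the points generic along $\mc F$ are residual in $\supp\mu$.
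\begin{enumerate}
\item[(i)] No other ergodic measure has the same support as $\mu$.
\item[(ii)] If $G$ has the covering property and $\supp\mu$ is not minimal, then $\mu$ is a limit of ergodic measures with strictly smaller supports.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume $X=\supp\mu$. For $\eps>0$, consider the closed sets
\[
 Z_N=\{x\colon W(S_n^*\delta_x,S_{n'}^*\delta_x)\leq\eps\text{ for all }n,n'\geq N\}.
\]
Their union is residual, so the union $X_\eps$ of their interiors is dense. The points which are $\mu$-generic along a subsequence of $\mc F$ are dense. Each such point $x\in Z_N$ satisfies $W(S_n^*\delta_x,\mu)\leq\eps$ for $n\geq N$. By continuity, the same holds on the interior of $Z_N$. Hence
\begin{equation}\label{eq:near}
 \limsup_{n\to\infty}W(S_n^*\delta_x,\mu)\leq\eps\qquad(x\in X_\eps).
\end{equation}
Since $X_\eps$ does not depend on $\mu$, this proves (i).

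For (ii), let $M\neq X$ be a minimal set. As $\bigcap_{t\in T}t^{-1}X_\eps$ is open and dense, there is a non-empty open $U$ with $\overline U\cap M=\emptyset$ and $T\overline U\ssq X_\eps$. Take $x_1,\dots,x_m$ as in Definition~\ref{def:covering}. Along a subsequence, $S_n^*\delta_{x_i}$ converges to an invariant measure $\nu_i$ for each $i$. Since \eqref{eq:bad} is negligible, the Portmanteau Theorem gives $\sum_i\nu_i(X\setminus E^{-1}U)\geq1$ for each finite $E$. The set $GU$ is a countable union of translates of $U$. So $\nu_i(X\setminus GU)\geq1/m$ for some $i$, and we can write
\[
 \nu_i=\tfrac1m\,\alpha_\eps+\big(1-\tfrac1m\big)\beta_\eps
\]
with invariant measures $\alpha_\eps,\beta_\eps$, where $\alpha_\eps$ is carried by the proper subsystem $X\setminus GU$.

By \eqref{eq:near}, the left side tends to $\mu$ as $\eps\to0$. Since $\mu$ is extreme, $\alpha_\eps\to\mu$. Thus $\mu$ is an extreme point of the closed convex hull of the set $\mc E$ of ergodic measures which do not have full support. Milman's theorem \cite{Phelps} gives $\mu\in\overline{\mc E}$.
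\end{proof}

\begin{cor}\label{cor:dichotomy}
The conclusions of Theorem~\ref{thm:main} hold for every group with the covering property.
\end{cor}
\begin{proof}
The first conclusion is (ii). By (i), each of the $\ell$ minimal sets carries exactly one ergodic measure. The remaining ergodic measures form a Polish space, which by (ii) has no isolated points. So it is empty or has cardinality $2^{\aleph_0}$.
\end{proof}

\subsection{The half-space theorem}

We keep the assumptions and notation of Section~\ref{sec:cone}. Given an open set $U\ssq X$, let $\mc N$ be the set of unit vectors $\xi\in V$ for which there is $x\in\overline U$ with
\begin{equation}\label{eq:halfspace}
 hx\notin U\quad\text{whenever}\quad\langle\xi,v(h)\rangle>0.
\end{equation}
Since $\overline U$ and $X\setminus U$ are compact, $\mc N$ is compact.

\begin{thm}\label{thm:halfspace}
If $(X,G)$ has an ergodic measure $\mu$ of full support and $U$ is avoidable, then $0\in\conv(K\mc N)$.
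\end{thm}
\begin{proof}
Suppose not. Then
\[
 \mc C=\{u\in V\colon\langle\xi,u\rangle<0\text{ for all }\xi\in K\mc N\}
\]
is a non-empty open cone. (If $\mc N$ is empty, then $\mc C=V$.) For $x\in X$, put $B(x)=\{p(g)\colon gx\in U\}$. By \eqref{eq:p}, we have $B(gx)=g\cdot B(x)$. A \emph{blow-down} is a closed set $B\ssq L$ which is the Kuratowski limit of sets $B_j=\Delta_{R_j}^{-1}B(x_j)$, where $x_j\in X$ and $R_j\to\infty$. Any such sequence of sets has a convergent subsequence.

\smallskip\noindent\emph{Step 1. If $B$ is a blow-down, $q\in L$, and $b\in B$ is a point nearest to $q$, then $\langle q-b,Y_u(b)\rangle\leq0$ for all $u\in\mc C$.}

Define $\eta\in V$ by $\langle\eta,u\rangle=\langle q-b,Y_u(b)\rangle$ for $u\in V$. We may assume $\eta\neq0$. After replacing $q$ by $(q+b)/2$, we may also assume that $b$ is the only nearest point. Choose $g_j$ with $g_jx_j\in U$ such that $b_j=\Delta_{R_j}^{-1}p(g_j)$ satisfies
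\[
 |b_j-q|^2\leq\dist(q,B_j)^2+R_j^{-2}.
\]
Then $b_j\to b$. Along a subsequence, $g_jx_j\to x\in\overline U$ and $\kappa(g_j)\to k\in K$. Fix $h\in G$. By \eqref{eq:p} and \eqref{eq:expansion},
\[
 \Delta_{R_j}^{-1}p(hg_j)=b_j+R_j^{-1}Y_{\kappa(g_j)^{-1}v(h)}(b_j)+O(R_j^{-2}),
\]
and therefore
\[
 |\Delta_{R_j}^{-1}p(hg_j)-q|^2=|b_j-q|^2-2R_j^{-1}\big(\langle k\eta,v(h)\rangle+o(1)\big).
\]
If $\langle k\eta,v(h)\rangle>0$, this is smaller than $\dist(q,B_j)^2$ for large $j$. Then $hg_jx_j\notin U$, and so $hx\notin U$. Thus $k\eta/|\eta|\in\mc N$, which gives $\langle\eta,u\rangle<0$ for $u\in\mc C$.

\smallskip\noindent\emph{Step 2. If $B$ is a blow-down, $b\in B$ and $u\in\mc C$, then $b*_\infty u\in B$.}

This is Bony's argument. Put $\gamma(t)=b*_\infty tu$ and $f(t)=\dist(\gamma(t),B)^2$ for $t\in[0,1]$. Then $\gamma'=Y_u(\gamma)$, and $f$ is Lipschitz. Let $t\in(0,1)$ be a point of differentiability of $f$, and let $b_t\in B$ be nearest to $\gamma(t)$. By Step 1,
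\begin{align*}
 f'(t)&=2\langle\gamma(t)-b_t,Y_u(\gamma(t))\rangle\\
 &\leq2\langle\gamma(t)-b_t,Y_u(\gamma(t))-Y_u(b_t)\rangle\leq Cf(t),
\end{align*}
where $C$ is independent of $t$ because $Y_u$ is locally Lipschitz. As $f(0)=0$, Gronwall's inequality gives $f(1)=0$.

\smallskip\noindent\emph{Step 3. Let $\Omega$ be the open Euclidean unit ball of $L$. There is $a\in L$ such that every blow-down which meets $a*_\infty\Delta_2\overline\Omega$ contains $0$.}

Let $\Sigma$ be the semigroup generated by $\mc C$ in $(L,*_\infty)$. The cone $\mc C$ spans $V$, so it generates the Lie algebra. A semigroup generated by positive rays with this property has non-empty interior \cite{Krener}. As $\Sigma^{-1}$ is also invariant under all $\Delta_R$, it contains a left translate of any compact set. Choose $a$ with $a*_\infty\Delta_2\overline\Omega\ssq\Sigma^{-1}$. By Step 2, a blow-down which meets $\Sigma^{-1}$ contains $0$.

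\smallskip\noindent\emph{Step 4. Conclusion.}

The closed sets $A_R=\{x\colon B(x)\cap\Delta_R\Omega=\emptyset\}$ decrease to $X\setminus GU$, so $\mu(A_R)\to0$. Since $p$ is proper, $A_R$ contains a neighbourhood of any point whose orbit avoids $\overline U$. Hence $\mu(A_R)>0$ for all $R$.

By cocompactness, there are $g_R\in G$ with $\Delta_R^{-1}p(g_R)\to a$. We claim that $g_RA_R\ssq A_{2R}$ for all large $R$. Otherwise, there are $R_j\to\infty$ and $x_j\in A_{R_j}$ such that $g_{R_j}\cdot B(x_j)$ meets $\Delta_{2R_j}\Omega$. The latter set is $K$-invariant. So by \eqref{eq:p}, there are $y_j\in\Delta_2\Omega$ with
\[
 \big(\Delta_{R_j}^{-1}p(g_{R_j})\big)*_{R_j}y_j\in\Delta_{R_j}^{-1}B(x_j).
\]
Along a subsequence, the sets on the right converge to a blow-down which meets $a*_\infty\Delta_2\overline\Omega$. By Step 3, it contains $0$. This is impossible, since all these sets are disjoint from $\Omega$.

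The claim gives $0<\mu(A_R)\leq\mu(A_{2R})$ for all large $R$, which contradicts $\mu(A_R)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:dichotomy}, it suffices to verify the covering property. If $G$ is compact, a system with a fully supported ergodic measure is a single orbit, and no set is avoidable. So let $G$ be non-compact.

Let $P=\int_Kk|_V\,dk$. Haar measure has full support in $K$, so $P$ lies in the relative interior of $\conv(K|_V)\ssq\operatorname{End}(V)$. The convex set $\conv(\kappa(G)|_V)$ is dense in $\conv(K|_V)$ and hence contains this relative interior. Thus $P\in\conv(\kappa(T)|_V)$ for a finite set $T\ssq G$ which depends only on $G$.

Let $X$ and $U$ be as in Definition~\ref{def:covering}. Since $Pk=P$ for $k\in K$, Theorem~\ref{thm:halfspace} gives $0\in\conv(P\mc N)\ssq\conv(\kappa(T)\mc N)$. By Carath\'eodory's theorem, $0$ is a convex combination of $m=d+1$ vectors $\zeta_i=\kappa(t_i)\xi_i$ with $t_i\in T$ and $\xi_i\in\mc N$. Let $y_i\in\overline U$ satisfy \eqref{eq:halfspace} for $\xi_i$, and put $x_i=t_iy_i$.

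Given a finite set $E$, put $c=\max_T|v|+\max_E|v|$. For $g\in E$, \eqref{eq:v} gives
\[
 \langle\xi_i,v(ght_i)\rangle\geq\langle\zeta_i,v(h)\rangle-c.
\]
So $Ehx_i\cap U=\emptyset$ whenever $\langle\zeta_i,v(h)\rangle>c$. For each $h$, some $\langle\zeta_i,v(h)\rangle$ is non-negative. Therefore \eqref{eq:bad} lies in the union of the sets $\{h\colon|\langle\zeta_i,v(h)\rangle|\leq c\}$.

These sets are negligible by Lemma~\ref{lem:negligible}, applied to $\Pi=\zeta_i^\perp$ and the closed ball of radius $c$ about $0$ in $V$. Indeed, take $M$ points of $V$ in general position, dilate them by a large factor, and choose the points $v(g_j)$ within bounded distance of the result. Then no hyperplane passes within distance $c$ of $d+1$ of the points $v(g_j)$.
\end{proof}

\begin{rem}
Since Proposition~\ref{prop:baire} only asks for a residual set of generic points, we obtain a little more. Let $G$ be as in Theorem~\ref{thm:main}, and let $\mu$ be an isolated ergodic measure with non-minimal support. Then along every F\o lner sequence, the non-generic points are non-meagre in $\supp\mu$.
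\end{rem}

\section{Exceptional systems}

\subsection{Repelling sets}

The following notion describes large finite sets which are hard to enter from outside.

\begin{definition}\label{def:repelling}
A sequence $(D_R)_{R\in\N}$ of finite subsets of a countable group $G$ is \emph{repelling} if the following hold.
\begin{enumerate}
\item[(i)] Each $g\in G$ lies in $D_R$ for all large $R$.
\item[(ii)] For each finite $K\ni e$ and each $k\in\N$, there are $a_1,\dots,a_k\in G$ such that the sets $Ka_iK$ are pairwise disjoint and, for all large $R$,
\begin{equation}\label{eq:repel}
 \text{if $g\notin D_R$, then $Ka_iKg$ meets $D_R$ for at most one $i$.}
\end{equation}
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:subshift}
If a countable amenable group $G$ has a repelling sequence, then it has an exceptional subshift $X\ssq\{0,1\}^G$.
\end{thm}
\begin{proof}
The shift action is $(gx)(h)=x(hg)$, and the fixed point will be the zero configuration $\mathbf 0$. Let $(K_n)$ be an increasing exhaustion of $G$ by finite symmetric sets containing $e$. For measures $\alpha,\beta$ on $\{0,1\}^G$, let $\|\alpha-\beta\|_n$ be the supremum of $|\alpha(A)-\beta(A)|$ over the sets $A$ which depend only on the coordinates in $K_n$.

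By (ii), $G$ is infinite. Every free ergodic action of $G$ with finite entropy is isomorphic to a strictly ergodic subshift \cite{Rosenthal}. Let $(Z,\nu)$ be such a model of a non-trivial Bernoulli shift. Given a finite $M\ssq G$, there are clopen sets $A\ssq Z$ of arbitrarily small positive measure whose translates $gA$, $g\in M$, are pairwise disjoint. Indeed, small clopen neighbourhoods of a point with trivial stabilizer will do.

\smallskip\noindent\emph{Holes.}
For each $l\geq1$, we will choose finite sets $e\in H_l\ssq M_l\ssq G$ and a clopen set $A_l\ssq Z$ whose translates $gA_l$, $g\in M_l$, are pairwise disjoint. Given $z\in Z$, each $c\in G$ with $cz\in A_l$ defines a \emph{hole} $H_lc$ of \emph{level} $l$, with \emph{collar} $M_lc$. Distinct holes of the same level have disjoint collars.

For $N\geq0$, we define \emph{$N$-active} holes by downward recursion on the level. No hole of level greater than $N$ is $N$-active. A hole of level $l\leq N$ is $N$-active if its collar meets no $N$-active hole of level greater than $l$. Let $\phi_N(z)\in\{0,1\}^G$ vanish exactly on the union of the $N$-active holes. The map $\phi_N$ is continuous and equivariant, and it depends only on the data of levels $l\leq N$. Let $\mu_N$ be the image of $\nu$ under $\phi_N$.

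Put $P_n=(M_{n-1}H_{n-1}^{-1})\cdots(M_1H_1^{-1})$, with $P_1=\{e\}$. For $N\geq n$, we claim that
\begin{equation}\label{eq:local}
\begin{gathered}
 \phi_N(z)(g)=\phi_{n-1}(z)(g)\\
 \text{unless $P_ng$ meets an $N$-active hole of level at least $n$.}
\end{gathered}
\end{equation}
To see this, call a hole \emph{discordant} if it is active for exactly one of $N$ and $n-1$. If the two values differ, then $g$ lies in a discordant hole. If its level $l$ is less than $n$, then its collar, which lies in $M_lH_l^{-1}g$, meets a discordant hole of higher level. Repeating this, we reach a point of $P_ng$ in a discordant hole of level at least $n$. That hole is $N$-active.

\smallskip\noindent\emph{The recursion.}
Put $A_0=Z$ and $E_0=\{e\}$. At step $n\geq1$, we make four choices.
\begin{enumerate}
\item By unique ergodicity of $Z$, choose a finite non-empty $\Phi_n\ssq G$ with $|K_n\Phi_n|\leq(1+2^{-n})|\Phi_n|$ and
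\[
 \Big\|\frac1{|\Phi_n|}\sum_{g\in\Phi_n}\delta_{g\phi_{n-1}(z)}-\mu_{n-1}\Big\|_n\leq2^{-n}\qquad(z\in Z).
\]
\item Apply Definition~\ref{def:repelling}~(ii) to $K=K_n\cup P_nK_n\Phi_n$ and $k=2^n$. Put $F_n=\bigcup_i\Phi_na_i$ and $E_n=E_{n-1}\cup\bigcup_iKa_i$.
\item Let $H_n=D_R$, with $R$ so large that $K_n\ssq D_R$ and that \eqref{eq:repel} holds for the data of each of the steps $1,\dots,n$. Put $M_n=E_nE_n^{-1}H_n$.
\item Choose $A_n$ as above with $0<|P_nK_n|\,|H_n|\,\nu(A_n)\leq\nu(A_{n-1})/4$.
\end{enumerate}
The union which defines $F_n$ is disjoint, so $(F_n)$ is a F\o lner sequence.

By \eqref{eq:local} and (4), we have $\|\mu_n-\mu_{n-1}\|_n\leq\nu(A_{n-1})/4$. Also $\nu(A_n)\leq\nu(A_{n-1})/4$. So $\mu_n$ converges to an invariant measure $\mu$, and
\begin{equation}\label{eq:limit}
 \|\mu-\mu_{n-1}\|_n\leq\nu(A_{n-1})/3\leq4^{1-n}.
\end{equation}
For $n=1$, this gives $\mu\{x(e)=1\}\geq2/3$, so $\mu\neq\delta_{\mathbf 0}$. Further, $\phi_n(z)$ vanishes on $K_n$ for $z\in A_n$. Hence $\mu\{x|_{K_n}=0\}\geq\frac23\nu(A_n)>0$, and $\mathbf 0$ belongs to $X=\supp\mu$.

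\smallskip\noindent\emph{Genericity.}
Let $x\in X\setminus\{\mathbf 0\}$ and fix $u\in G$ with $x(u)=1$. Take $n$ with $u\in K_n$, and let $K$ and $a_1,\dots,a_k$ be the data of step $n$. Since $x\in\supp\mu$, there are $N\geq n$ and $z\in Z$ such that $x$ and $\phi_N(z)$ agree on $K_n\cup K_nF_n$.

At most one $N$-active hole of level at least $n$ meets $E_n$. Indeed, if a hole of level $l\geq n$ meets $E_n$, then its collar contains $E_n$. If that hole is $N$-active, its collar meets no other $N$-active hole of level at least $l$.

Suppose there is such a hole $H_lc$. As $x(u)=1$, we have $uc^{-1}\notin H_l$. Since $Ka_ic^{-1}\ssq Ka_iKuc^{-1}$, \eqref{eq:repel} shows that $H_lc$ meets $Ka_i$ for at most one $i$.

So in any case, \eqref{eq:local} shows that $x$ and $\phi_{n-1}(z)$ agree on $K_n\Phi_na_i$ for all but at most one of the $2^n$ indices $i$. Applying (1) to the points $a_iz$ and using \eqref{eq:limit}, we obtain
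\[
 \|S_n^*\delta_x-\mu\|_n\leq2^{-n}+2^{-n}+4^{1-n}.
\]
Hence $x$ is $\mu$-generic along $(F_n)$.
\end{proof}

\subsection{Countable groups}

We give three sources of repelling sequences. Throughout, $|\cdot|$ is a symmetric subadditive length function on the countable group $G$ whose balls are finite. Every countable group has one.

Call an action of $G$ by similarities of a metric space $(Y,\rho)$ \emph{focal} if some $z\in G$ with similarity ratio different from $1$ fixes a point $o$ which is not fixed by all of $G$. For instance, the Lamplighter group acts focally on the field of Laurent series over $\mathbb F_2$, and the Baumslag--Solitar group $\mathrm{BS}(1,2)$ acts focally on $\R$.

\begin{prop}\label{prop:focal}
A countable group with a focal action has a repelling sequence.
\end{prop}
\begin{proof}
Let $t(g)$ be the similarity ratio of $g^{-1}$, and put $r(g)=\rho(g^{-1}o,o)$. We may assume $t(z)<1$. The triangle inequality gives
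\begin{equation}\label{eq:triangle}
 r(g)\leq r(hg)+t(g)r(h),\qquad t(g)\big(r(h)-r(h')\big)\leq r(hg)+r(h'g).
\end{equation}
Define
\[
 D_R=\big\{g\colon t(g)\leq R,\ \ r(g)\leq R+\sqrt{R\,t(g)},\ \ |g|/R-\log t(g)\leq R\big\}.
\]
These sets are finite and satisfy Definition~\ref{def:repelling}~(i). Note that $r\leq2R$ on $D_R$.

Let $K$ and $k$ be given. The function $r$ is unbounded, since it is not identically zero and $r(bz^{-n})=t(z)^{-n}r(b)$. For $b\in G$ and $u,u'\in K$, we have $t(uz^nbu')\to0$ and
\[
 r(uz^nbu')\longrightarrow r(bu')\geq t(u')r(b)-r(u')\qquad(n\to\infty).
\]
So we can choose $a_1,\dots,a_k$ successively, each of the form $z^nb$, such that $t\leq1/4$ and $r\geq1$ on each $Ka_iK$, and
\begin{equation}\label{eq:sparse}
 r(h)>17\,r(h')^2\qquad(h'\in Ka_iK,\ h\in Ka_jK,\ i<j).
\end{equation}
In particular, the sets $Ka_iK$ are disjoint. Let $R$ exceed the lengths of all their elements.

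Suppose that $g\notin D_R$ but $hg,h'g\in D_R$, with $h,h'$ as in \eqref{eq:sparse}. Since
\[
 |g|/R-\log t(g)\leq|hg|/R-\log t(hg)+1-\log4\leq R,
\]
the element $g$ violates the first or the second condition in $D_R$. Put $w=R/t(g)$. If the first condition fails, then $w<1$. If the second fails, then \eqref{eq:triangle} and $t(h'g)\leq t(g)/4$ give
\[
 R+\sqrt{R\,t(g)}<r(g)\leq R+\tfrac12\sqrt{R\,t(g)}+t(g)r(h').
\]
In both cases, $w<4r(h')^2$. The second inequality in \eqref{eq:triangle} now yields $r(h)\leq r(h')+4w\leq17\,r(h')^2$, which contradicts \eqref{eq:sparse}.
\end{proof}

\begin{example}\label{ex:locfin}
Let $G$ be countably infinite and locally finite. Any increasing exhaustion by finite subgroups $D_R$ is repelling. Indeed, choose any $a_i$ for which the sets $Ka_iK$ are disjoint. Once they all lie in $D_R$, none of the sets $Ka_iKg$ with $g\notin D_R$ meets $D_R$.
\end{example}

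\begin{example}\label{ex:wreath}
Let a countable group $B$ act on a countably infinite set $I$, and let $G=B\ltimes\bigoplus_I\Z$. Write $g=b\,c(g)$ with $b\in B$ and $c(g)\in\bigoplus_I\Z$. Then
\[
 c(hg)(y)=c(g)(y)+c(h)(gy)\qquad(y\in I),
\]
and $\chi(g)=\sum_yc(g)(y)$ is a homomorphism. Let $(I_R)$ be an increasing exhaustion of $I$ by finite sets. We claim that
\[
 D_R=\{g\colon c(g)\leq R\cdot\mathbf 1_{I_R},\ \ \chi(g)\geq|g|/R-R\}
\]
is repelling. These sets are finite, since $\chi\leq R|I_R|$ on $D_R$, and they satisfy (i).

Given $K$ and $k$, pick $y_1,\dots,y_k\in I$ such that the sets $K^{-1}y_i$ are disjoint. For $a\in\bigoplus_I\Z$, we have $c(uau')(y)=c(uu')(y)+a(u'y)$. Choose $a_i\in\bigoplus_I\Z$ non-negative off $y_i$ and large on a sufficiently large finite subset of $I\setminus\{y_i\}$. Then make $a_i(y_i)$ very negative. In this way, every $h\in Ka_iK$ has $\chi(h)\leq-1$ and $c(h)\geq0$ outside $K^{-1}y_i$. In particular, the sets $Ka_iK$ are disjoint.

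Let $R$ exceed the lengths of all their elements, and let $h\in Ka_iK$. If $g$ violates the second condition in $D_R$, then so does $hg$. If $g$ violates the first at $y\in I$, then $hg\in D_R$ forces $gy\in K^{-1}y_i$. This can happen for only one $i$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:converse}~(a) and (c)]
In case (a), some subgroup of finite index has a focal action by Theorem~\ref{thm:algebra}. Apply Proposition~\ref{prop:focal} and Theorem~\ref{thm:subshift}.

In case (c), the abelianization $A$ is not finitely generated, because a nilpotent group with finitely generated abelianization is finitely generated. Let $A_0\leq A$ be generated by a maximal $\Z$-independent set. Then $A/2A_0$ is a torsion group. It is infinite, since otherwise $A_0$ would have finite rank and finite index. Apply Example~\ref{ex:locfin}, Theorem~\ref{thm:subshift} and Lemma~\ref{lem:lift}.
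\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}~(a)]
In Example~\ref{ex:wreath}, let $B$ be the first Grigorchuk group and $I$ the orbit of the ray $1^\infty$. Then $G$ is finitely generated and has intermediate growth \cite{BE}, so it is amenable. Theorem~\ref{thm:subshift} applies.
\end{proof}

\subsection{Connected Lie groups}

Write $\mathrm{Sim}(m)=\R^m\rtimes(\R_{>0}\times\mathrm{SO}(m))$. The next lemma is standard structure theory, and we include a proof for completeness.

\begin{lem}\label{lem:lie}
A connected amenable Lie group $G$ which is not of polynomial growth has a continuous homomorphism to some $\mathrm{Sim}(m)$, $m\geq1$, whose image contains all translations and a non-isometry.
\end{lem}
\begin{proof}
By \cite{Guivarch,Jenkins}, the Lie algebra $\mathfrak g$ is not of type R, that is, some $\operatorname{ad}x$ has an eigenvalue with non-zero real part. Let $\mathfrak h$ be a quotient of $\mathfrak g$ of least dimension which is not of type R. By amenability, all semisimple quotients of $\mathfrak g$ are compact. So $\mathfrak h$ is not semisimple, and it has a minimal non-zero abelian ideal $V$. As $\mathfrak h/V$ is of type R, some $x\in\mathfrak h$ has an eigenvalue on $V$ with real part $c\neq0$.

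The action of $\mathfrak h$ on $V$ is irreducible. Its image is therefore reductive, with compact semisimple part and with centre acting by real or complex scalars. So the image lies in $\R\oplus\mathfrak{so}(V)$ for a suitable inner product, and all eigenvalues of $x$ on $V$ have real part $c$. The same then holds on $\Hom(\Lambda^2(\mathfrak h/V),V)$. Thus $x$ acts invertibly on $H^2(\mathfrak h/V,V)$. A Lie algebra acts trivially on its cohomology, so this space is zero and $\mathfrak h$ splits over $V$.

We obtain a homomorphism $\mathfrak g\to V\rtimes(\R\oplus\mathfrak{so}(V))$, which integrates to the universal cover of $G$. The image contains all translations and a non-isometry, so its centre is trivial. Hence the homomorphism factors through $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}~(b)]
By Lemma~\ref{lem:lift}, we may replace $G$ by its quotient by the kernel of the above homomorphism. Then $G=\R^m\rtimes G_0$, where $G_0$ is the stabilizer of the origin. Write $\tau_u$ for the translation by $u$. In the coordinates $q\tau_u$ with $q\in G_0$, Haar measure is the product of Haar measure on $G_0$ and Lebesgue measure.

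Take a F\o lner sequence $(\Phi_n)$ in $G_0$. After translating on the right, we may assume that all elements of $\Phi_n$ have ratio at least $n$. Since $\tau_wq\tau_u=q\tau_{u+q^{-1}w}$, the sets
\[
 F_n=\{q\tau_u\colon q\in\Phi_n,\ u\in[0,1]^m\}
\]
form a F\o lner sequence in $G$.

The group $\mathrm{Sim}(m)$ is a minimal parabolic subgroup of $H=\mathrm{SO}(m+1,1)^\circ$. Let $\Lambda\leq H$ be a non-uniform lattice, let $X$ be the one-point compactification of $H/\Lambda$, and let $\mu$ be the $H$-invariant probability measure on $H/\Lambda$. Expanding horospherical pieces equidistribute \cite[Proposition~2.2.1]{KM}: for every $x\in H/\Lambda$,
\[
 \int_{[0,1]^m}\delta_{q\tau_ux}\,du\longrightarrow\mu
\]
as the ratio of $q\in\R_{>0}\times\mathrm{SO}(m)$ tends to infinity. The convergence is uniform in the rotational part of $q$, by compactness. Averaging over $\Phi_n$ shows that every $x\neq\infty$ is $\mu$-generic along $(F_n)$.
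\end{proof}

\section{Groups versus their subgroups of finite index}

Write $\beta\mapsto\bar\beta$ for the Galois conjugation of $\Z[\sqrt2]$. Let $\Gamma_0$ be the group of the maps
\[
 g_{\alpha,\beta}\colon(y_1,y_2,y_3)\mapsto(\alpha y_1+\beta,\ \bar\alpha y_2+\bar\beta,\ y_3+\log|\alpha|)
\]
of $\R^3$, where $\beta\in\Z[\sqrt2]$ and $\alpha$ is a unit. The involution $\sigma(y_1,y_2,y_3)=(y_2,y_1,-y_3)$ normalizes $\Gamma_0$. So $\Gamma=\langle\Gamma_0,\sigma\rangle$ is polycyclic and contains $\Gamma_0$ with index two.

The action of $\Gamma_0$ on the first coordinate is focal, so $\Gamma_0$ has an exceptional subshift. In view of Corollary~\ref{cor:dichotomy}, the next statement proves Theorem~\ref{thm:examples}~(b).

\begin{prop}
The group $\Gamma$ has the covering property.
\end{prop}
\begin{proof}
Put $v(g)=g^{-1}0$, so that $v(hg)=g^{-1}v(h)$. The map $v$ is proper. The linear part of $g^{-1}$ is a monomial matrix, and the non-zero entries in its three rows have absolute values $e^{v_3(g)}$, $e^{-v_3(g)}$ and $1$.

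By an \emph{octant}, we mean a translate of one of the eight open coordinate octants. The group $\Gamma$ maps octants to octants. It acts transitively on their eight directions, as one sees from $\alpha\in\{\pm1,\pm(1+\sqrt2)\}$ and $\sigma$. The maps $g_{\alpha,\beta}$ with $\alpha,\bar\alpha>0$ preserve these directions, and they can move any point into any coordinate octant. So there is a finite $T\ssq\Gamma$ such that, for each coordinate octant $O$, there are $t_1,\dots,t_8\in T$ with $\bigcup_it_iO=\R^3$.

Let $X$ and $U$ be as in Definition~\ref{def:covering}. As $\Gamma U$ is dense, there are $z_j\in\Gamma U$ which converge to a point whose orbit avoids $\overline U$. Consider the boxes
\[
 Q_s=[-e^{2s},e^{2s}]^2\times[-s,s]\qquad(s\geq0).
\]
Let $s_j$ be the least $s$ for which there is $g$ with $v(g)\in Q_s$ and $gz_j\in U$, and let $g_j$ be such an element. Since $v$ is proper, $s_j\to\infty$. By minimality, $gz_j\notin U$ whenever $v(g)$ lies in the interior of $Q_{s_j}$.

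Choose a coordinate octant $O_j$ such that the octant $g_j^{-1}O_j$, whose vertex is $v(g_j)$, points towards $0$ in each coordinate. Let $w\in O_j$ with $|w|_\infty<s_j$. Then $g_j^{-1}w$ differs from $v(g_j)$ by less than $s_je^{s_j}\leq e^{2s_j}$ in the first two coordinates, and by less than $s_j$ in the third. So it lies in the interior of $Q_{s_j}$. Hence $hg_jz_j\notin U$ whenever $v(h)\in O_j$ and $|v(h)|_\infty<s_j$.

Along a subsequence, $O_j=O$ is constant and $g_jz_j\to y\in\overline U$. Then $hy\notin U$ whenever $v(h)\in O$. With $t_i$ as above and $x_i=t_iy$, we get
\[
 hx_i\notin U\quad\text{whenever}\quad v(h)\in t_iO.
\]

Let $E$ be finite and put $\Omega=\conv(\{0\}\cup v(E))$. Given $h$ in the set \eqref{eq:bad}, pick $i$ with $v(h)\in t_iO$. Then $v(gh)\notin t_iO$ for some $g\in E$. So the convex set $h^{-1}\Omega$ meets one of the three planes $\Pi$ which bound $t_iO$.

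It remains to apply Lemma~\ref{lem:negligible} to these finitely many planes. Every $h\Pi$ is parallel to a coordinate plane. Choosing first $\alpha$ and then $\beta$, we find arbitrarily many sets $g_{\alpha,\beta}\Omega$ whose projections to each coordinate axis are pairwise disjoint. No plane $h\Pi$ meets two of them.
\end{proof}

\appendix
\section{Focal actions of elementary amenable groups}

This appendix supplies the algebraic input for Theorem~\ref{thm:converse}~(a).

\begin{thm}\label{thm:algebra}
A finitely generated elementary amenable group which is not virtually nilpotent has a subgroup of finite index with a focal action.
\end{thm}

Let $H$ be finitely generated, and write $H'$ for its commutator subgroup. Let $\Sigma^1(H)$ be the set of non-zero $\chi\in\Hom(H,\R)$ for which $\{\chi\geq0\}$ spans a connected subgraph of the Cayley graph of $H$. We use the following results.
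\begin{enumerate}
\item[(A)] The set $\Sigma^1(H)$ is an open cone which does not depend on the finite generating set. A subgroup $N$ with $H'\ssq N\ssq H$ is finitely generated if and only if every non-zero $\chi$ vanishing on $N$ lies in $\Sigma^1(H)$. See \cite{BNS,Strebel}.
\item[(B)] A finitely generated solvable group which is not virtually nilpotent has a subgroup of finite index which maps onto a non-abelian group of affine maps $y\mapsto\alpha y+\beta$ of a local field, where $|\alpha|\neq1$ for some element. See \cite{Groves} and \cite[Theorem~1.6 and Sections~2--5]{Breuillard}. This action is focal, since the stabilizer of a point in the affine group is abelian.
\item[(C)] Let $\mathfrak X_0$ consist of the trivial group. Let $\mathfrak X_{\lambda+1}$ consist of the groups with a normal subgroup which is locally in $\mathfrak X_\lambda$ and whose quotient is finitely generated and virtually abelian. Take unions at limit ordinals. Then every elementary amenable group lies in some $\mathfrak X_\lambda$. See \cite{KLM}.
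\end{enumerate}

The next lemma is a variant of the connection between $\Sigma^1$ and actions on $\R$-trees \cite{Brown}.

\begin{lem}\label{lem:sigma}
If $H$ is finitely generated and $H'$ is not, then $H$ has a focal action.
\end{lem}
\begin{proof}
By (A), there is a non-zero $\chi\notin\Sigma^1(H)$. Fix a finite symmetric generating set, and give the edge $\{g,gs\}$ of the Cayley graph the length $e^{-\min(\chi(g),\chi(gs))}$. Let $(Y,\rho)$ be the completion of $H$ in the resulting path metric. Left multiplication by $h$ is a similarity of ratio $e^{-\chi(h)}$.

Take a generator $z$ with $\chi(z)>0$. Then $z^n$ converges to a point $o$ which is fixed by $z$. Choose $g$ in a component of $\{\chi\geq0\}$ other than that of $e$. For $n\geq0$, the vertices $z^n$ and $gz^n$ lie in the components of $e$ and $g$, respectively. So every path between them visits $\{\chi<0\}$ and has length at least $1$. Hence $\rho(o,go)\geq1$.
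\end{proof}

Let $\mathfrak C$ be the class of finitely generated groups in which every subgroup $H$ of finite index satisfies the following two conditions.
\begin{enumerate}
\item[(i)] The subgroup $H'$ is finitely generated.
\item[(ii)] All solvable quotients of $H$ are virtually nilpotent.
\end{enumerate}
This class is closed under passing to subgroups of finite index.

\begin{lem}\label{lem:kernel}
If $G\in\mathfrak C$ and $G/N\cong\Z$, then $N\in\mathfrak C$.
\end{lem}
\begin{proof}
Since $G'$ and $N/G'$ are finitely generated, so is $N$. Let $H$ have finite index in $N$, and let $\tau\in G$ map to a generator of $\Z$. The group $N$ has only finitely many subgroups of each index. So after replacing $\tau$ by a power, we may assume that it normalizes $H$. Then $M=H\rtimes\langle\tau\rangle$ has finite index in $G$.

For each term $H^{(s)}$ of the derived series, $M/H^{(s)}$ is solvable and hence virtually nilpotent. Therefore its subgroup $H/H^{(s)}$ is virtually nilpotent, which gives (ii) for $H$. The case $s=1$ shows that, after passing to a further power, $\tau$ acts unipotently on $\Hom(H,\R)$. We redefine $M$ accordingly.

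Suppose (i) fails for $H$. By (A), there is a non-zero $\chi\notin\Sigma^1(H)$. Let $j$ be maximal with $\chi_0=(\tau-1)^j\chi\neq0$. Then $\tau\chi_0=\chi_0$, and $\binom nj^{-1}\tau^n\chi\to\chi_0$ as $n\to\infty$. Since $\Sigma^1(H)$ is an open $\tau$-invariant cone, $\chi_0\notin\Sigma^1(H)$.

On the other hand, $\chi_0$ is $\tau$-invariant, so it extends to $M$ and vanishes on $M'$. We have $H'\ssq M'\ssq H$, and $M'$ is finitely generated because $G\in\mathfrak C$. So (A) gives $\chi_0\in\Sigma^1(H)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
By Lemma~\ref{lem:sigma} and (B), a finitely generated group outside $\mathfrak C$ has a subgroup of finite index with a focal action. By (C), it thus suffices to show that every $G\in\mathfrak C\cap\mathfrak X_\lambda$ is virtually nilpotent. We use induction on $\lambda$, where only the successor step needs an argument.

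Let $G\in\mathfrak C\cap\mathfrak X_{\lambda+1}$, with a normal subgroup $N$ as in (C). There is a subgroup $H\supseteq N$ of finite index in $G$ with $H/N\cong\Z^m$. Applying Lemma~\ref{lem:kernel} $m$ times, we get $N\in\mathfrak C$. In particular, $N$ is finitely generated and so lies in $\mathfrak X_\lambda$. By induction, $N$ is virtually nilpotent. Hence $G$ is virtually polycyclic, and (ii) shows that it is virtually nilpotent.
\end{proof}

\end{document}
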